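\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{lmodern, microtype, booktabs}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm, algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\usepackage[colorlinks=true, linkcolor=magenta, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\real}{\mathbb R}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\calX}{\mathcal X}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\DeclareMathOperator*{\E}{\mathbf E}
\DeclareMathOperator*{\Prob}{\mathbf{Pr}}
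\newcommand{\pup}{p_{\mathrm{up}}}
\newcommand{\pdown}{p_{\mathrm{down}}}
\newcommand{\Dtrain}{\calD^{\mathrm{train}}}
\newcommand{\Dtest}{\calD^{\mathrm{test}}}
\newcommand{\errtrain}{\mathrm{err}_{\mathrm{train}}}
\newcommand{\errtest}{\mathrm{err}_{\mathrm{test}}}
\newcommand{\ltrain}{\lambda_{\mathrm{train}}}
\newcommand{\ltest}{\lambda_{\mathrm{test}}}
\newcommand{\opt}{\mathsf{opt}_{\mathrm{train}}}
\newcommand{\poly}{\mathrm{poly}}

\title{One Linear Program for Learning with Distribution Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandrasekaran, Gkrinias, Klivans, Stavropoulos and Vasilyan recently proved that a class with low-degree $\calL_1$ sandwiching polynomials can be learned efficiently in the PQ model, provided the training marginal is hypercontractive. Their learner runs polynomial regression and then an iterative filter on the test sample.

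We give a short proof of their theorem in which a single linear program produces both the classifier and the selector. The analysis compares the solution of the program with two other feasible points, and then applies Markov's inequality and VC uniform convergence. The degree, the error and the rejection rate are exactly those of the original theorem. Hypercontractivity is no longer needed, and the factor $\log(1/\delta)^{O(\ell)}$ in the runtime for degree $\ell$ becomes $\poly(\log(1/\delta))$.
\end{abstract}

\section{Introduction}

A classifier trained on one distribution can fail on another, and without test labels the failure is hard to detect. The PQ model of Goldwasser et al.~\cite{GKKM20} addresses this by letting the learner abstain. Given labeled training data and unlabeled test data, the learner must rarely give a wrong label to a test point, and rarely abstain on a training point. The test distribution is arbitrary.

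Goel et al.~\cite{GSSV24} designed efficient PQ learners for classes with $\calL_2$ sandwiching polynomials. Chandrasekaran et al.~\cite{CGKSV26} then weakened the requirement to $\calL_1$ sandwiching, which gave quasipolynomial-time PQ learners for DNFs and constant-depth circuits under the uniform distribution. Their algorithm first fits a classifier by $\calL_1$ regression. It then runs Iterative Chow Filtering (ICF), which removes test points in rounds, solving convex programs in each round. The proof has to show that every round makes progress, that the accumulated rules generalize, and that unbounded polynomials concentrate. The last step is where hypercontractivity enters.

In this work, we prove the same theorem by minimizing one piecewise linear convex function.

\subsection{Our Results}

We use the formulation of \cite{CGKSV26}. Let $\calX\subseteq\real^d$ and $\calC\subseteq\{0,1\}^{\calX}$. Let $\Dtrain,\Dtest$ be distributions on $\calX\times\{0,1\}$, with marginals $\calD,\calD'$ on $\calX$. We write $\errtrain(f)$ and $\errtest(f)$ for the probability of $f(x)\ne y$ under each. Fix $f^\star\in\calC$ minimizing $\errtrain+\errtest$, with the least training error among the minimizers, and set
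\[
\ltrain=\errtrain(f^\star),\qquad \ltest=\errtest(f^\star),\qquad \opt=\min_{f\in\calC}\errtrain(f).
\]
As in \cite{CGKSV26}, these minima are assumed to be attained.

\begin{definition}[PQ Learning \cite{GKKM20,CGKSV26}]\label{def:pq}
An \emph{$(\epsilon,\delta,\eta)$-PQ learner} for $\calC$ with respect to $\calD$ draws examples from $\Dtrain$ and from $\calD'$, and returns a classifier $h\colon\calX\to\{0,1\}$ and a selector $s\colon\calX\to\{0,1\}$. For every $\Dtrain$ with marginal $\calD$ and every $\Dtest$, both of the following must hold with probability at least $1-\delta$:
\begin{enumerate}
\item \emph{Selective accuracy:} $\Prob_{(x,y)\sim\Dtest}[h(x)\ne y\land s(x)=1]\le\ltest+(\ltrain+\opt)/\eta+\epsilon$.
\item \emph{Rejection rate:} $\Prob_{x\sim\calD}[s(x)=0]\le\eta$.
\end{enumerate}
\end{definition}

\begin{definition}[$\calL_1$ Sandwiching Degree]\label{def:sandwich}
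The degree $\calL_1(\calC,\calD,\epsilon)$ is the least $\ell$ for which every $f\in\calC$ has polynomials $\pdown,\pup$ of degree at most $\ell$ with $\pdown\le f\le\pup$ on $\calX$ and $\E_{\calD}[\pup-\pdown]\le\epsilon$.
\end{definition}

\begin{theorem}[PQ Learning via $\calL_1$ Sandwiching]\label{thm:main}
Let $\epsilon,\delta,\eta\in(0,1)$, let $\calD$ be any distribution on $\calX$, and suppose that $\ell=\calL_1(\calC,\calD,\epsilon\eta/8)$ is finite. Then $\calC$ has an $(\epsilon,\delta,\eta)$-PQ learner with respect to $\calD$ that draws
\[
O\left(\frac{(d+1)^\ell\,\log^4(2/(\epsilon\delta))}{\epsilon^5\eta^2}\right)
\]
examples and runs in time $\poly((d+1)^\ell,1/\epsilon,1/\eta,\log(1/\delta))$.
\end{theorem}

This implies the main theorem of \cite{CGKSV26} (Theorem~4.1 there). That theorem has the same $\ell$ and the same two guarantees. It assumes that $\calD$ is $A$-hypercontractive, and its sample complexity and runtime are $\poly((d+1)^\ell,A^\ell,1/\epsilon,1/\eta,\log(1/\delta)^\ell)$. Table~\ref{table:comparison} compares the two learners.

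\begin{table}[htbp]
\centering\small
\begin{tabular}{lll}
\toprule
 & \textbf{This Work} & \textbf{Prior Work \cite{CGKSV26}}\\
\midrule
Algorithm & One linear program & $\calL_1$ regression, then iterative filtering\\
Training marginal & Arbitrary & Hypercontractive\\
Dependence on $\delta$ & $\poly(\log(1/\delta))$ & $\log(1/\delta)^{O(\ell)}$\\
Evaluating $s(x)$ & Two polynomials & Convex programs and a list of filters\\
\bottomrule
\end{tabular}
\caption{Two PQ learners with the same degree, selective error and rejection rate.}
\label{table:comparison}
\end{table}

\paragraph{Applications.} Every PQ learning corollary of \cite{CGKSV26} substitutes a known degree bound into the main theorem, so all of them follow from Theorem~\ref{thm:main}. For instance, for depth-$t$ circuits of size $M$ under the uniform distribution on $\{\pm1\}^d$, one may take $\ell=O(\log M)^{O(t)}\log(8/(\epsilon\eta))$ \cite{Bra10,Tal17,HS19}.

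\subsection{Our Techniques}

We learn one polynomial $p(x,b)$ in $x$ for each label $b$, and read it as the evidence against giving $x$ the label $b$. The learner predicts the label with less evidence against it, and abstains if both values are at least $1$. The objective charges roughly $1/\eta$ per unit of evidence against the observed training labels. It also charges a hinge penalty for test points on which some label has too little evidence against it. Each guarantee then comes from one comparison.

\paragraph{Comparing with Zero.} The choice $p=0$ costs about $1$. So the optimum puts evidence at most about $\eta$ on an average training label. Abstaining on a training point requires evidence at least $1$ against its label, so it happens with probability at most about $\eta$.

\paragraph{Comparing with a Perturbation.} Sandwiching gives a nonnegative $q(x,b)$ that is at least $1$ when $b\ne f^\star(x)$ and is small on average over the training data. Adding a small multiple of $q$ to $p$ lowers the penalty on every accepted test point that we label differently from $f^\star$, at little training cost. Since $p$ is optimal, there are few such points.

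\paragraph{Avoiding Concentration.} The training cost of this perturbation is an empirical mean of $q$, which may be heavy-tailed. We split the training data into $k$ batches and write $p=p_1+\dots+p_k$, charging $p_j$ on batch $j$ only. The perturbation can then be added to whichever summand is cheapest. By Markov's inequality some batch is cheap, and the algorithm never has to know which.

\subsection{Related Work}

\paragraph{PQ Learning.} The closest work is \cite{CGKSV26}, whose proof is the only earlier one we know for the theorem. We take two ideas from it. One is to bound the two kinds of mistakes by the nonnegative polynomials $\pup$ and $1-\pdown$, which builds on \cite{CKKSV24}. The other is to compare test and training expectations up to a factor of about $1/\eta$. Weighing test points against training points in one objective goes back to the Rejectron algorithm \cite{GKKM20}. Kalai and Kanade \cite{KK21} separate test from training points for each predicted label, by repeated calls to a reliable learner. Klivans et al.~\cite{KPSV26} reduce PQ learning to TDS learning, where the learner accepts or rejects the whole test set. Their reduction uses boosting, and calls the TDS learner on conditioned training distributions.

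\paragraph{Polynomial Regression.} Our program descends from the $\calL_1$ regression of Kalai et al.~\cite{KKMS08} and the hinge-loss program of Kanade and Thaler \cite{KT14} for reliable learning. Averaging over thresholds, and combining Markov's inequality with independent repetitions, both appear in \cite{KKMS08}. There the best repetition is chosen on held-out labeled data. We have no test labels for such a choice, which is why we put all batches in one program.

\paragraph{Learning with Rejection.} Without distribution shift, hinge-type losses for abstention were studied by Bartlett and Wegkamp \cite{BW08}. Cortes, DeSalvo and Mohri \cite{CDM16} train a classifier and a rejector together using a maximum of affine functions. Our penalty has that form too, but it is applied to unlabeled test points.

\section{Preliminaries}

\paragraph{Notation.} Let $\calP_{d,\ell}$ be the space of polynomials on $\real^d$ of degree at most $\ell$. Its dimension is at most $N=(d+1)^\ell$. We write $a_+=\max\{a,0\}$ and $[k]=\{1,\dots,k\}$. A sample is identified with the uniform distribution on it. We make the usual measurability assumptions and, as in \cite{KKMS08}, count solving a linear program as taking time polynomial in its size.

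The only statistical result we cite is uniform convergence for polynomial thresholds.

\begin{fact}[Uniform Convergence]\label{fact:vc}
There is a universal constant $C$ with the following property. Let $\calZ$ be $\calX$ or $\calX\times\{0,1\}$, and write $x$ for the $\calX$-component of $z\in\calZ$. Fix $E\subseteq\calZ$ and $F\colon\{0,1\}^4\to\{0,1\}$, and consider the sets
\[
\bigl\{z: F\bigl(\ind{z\in E},\ind{g_1(x)>0},\ind{g_2(x)>0},\ind{g_3(x)>0}\bigr)=1\bigr\},\qquad g_1,g_2,g_3\in\calP_{d,\ell}.
\]
Let $\alpha,\delta\in(0,1)$, and draw at least $C(N+\ln(1/\delta))/\alpha^2$ independent points from any distribution on $\calZ$. With probability at least $1-\delta$, the empirical frequency of every such set is within $\alpha$ of its probability.
\end{fact}

Indeed, the sets $\{g>0\}$ have VC dimension at most $N$ \cite{Dud78}. By Sauer's lemma, the family above cuts out at most $(en/N)^{3N}$ subsets of any $n\ge N$ points, so its VC dimension is $O(N)$. The fact is then the VC theorem \cite[Theorem~6.8]{SB14}.

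\section{The Linear Program}

A \emph{score} is a function $p\colon\calX\times\{0,1\}\to\real$ with $p(\cdot,0),p(\cdot,1)\in\calP_{d,\ell}$. It defines a classifier and a selector by
\[
h_p(x)=\ind{p(x,1)<p(x,0)},\qquad s_p(x)=\ind{\min\{p(x,0),p(x,1)\}<1}.
\]
For a margin $\gamma>0$, its \emph{penalty} at an unlabeled point $x$ is
\begin{equation}\label{eq:penalty}
\Phi_p(x)=\max\left\{0,\;\; 1+\gamma-p(x,0),\;\; 1+\gamma-p(x,1),\;\; 1+2\gamma-\frac{p(x,0)+p(x,1)}{2}\right\}.
\end{equation}
The last entry handles ties. Without it, raising just one of two equal values $p(x,0)=p(x,1)$ would not lower the penalty.

\begin{algorithm}[htbp]
\caption{Selective Classification by Linear Programming}\label{alg:lp}
\begin{algorithmic}[1]
\Require Labeled samples $S_1,\dots,S_k$, unlabeled sample $S'$, degree $\ell$, weight $R>0$, margin $\gamma>0$.
\Ensure A classifier and a selector.
\State Find scores $p_1,\dots,p_k$ that minimize, up to additive error $\gamma^2$,
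\[
L(p_1,\dots,p_k)=R\sum_{j=1}^k\,\E_{(x,y)\sim S_j}\bigl[p_j(x,y)_+\bigr]+\E_{x\sim S'}\bigl[\Phi_{p_1+\dots+p_k}(x)\bigr].
\]
\State \Return $(h_p,s_p)$, where $p=p_1+\dots+p_k$.
\end{algorithmic}
\end{algorithm}

Each sample point contributes to $L$ a maximum of at most four affine functions of the at most $2kN$ coefficients. With one extra variable per point, minimizing $L$ is a linear program. It is feasible and bounded, since $L\ge0$. The next lemma holds for arbitrary samples.

\begin{lemma}[Two Comparisons]\label{lemma:lp}
The scores $p_1,\dots,p_k$ and $p$ of Algorithm~\ref{alg:lp} satisfy the following.
\begin{enumerate}
\item $\sum_{j=1}^k\E_{(x,y)\sim S_j}[p_j(x,y)_+]\le(1+\gamma)^2/R$.
\item Let $f\colon\calX\to\{0,1\}$, and let $q$ be a score such that, for all $x\in\calX$ and $b\in\{0,1\}$,
\begin{equation}\label{eq:q}
q(x,b)\ge\ind{f(x)\ne b}\qquad\text{and}\qquad q(x,0)+q(x,1)\ge2.
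\end{equation}
Then, for every $j\in[k]$,
\[
\Prob_{x\sim S'}[h_p(x)\ne f(x)\land s_p(x)=1]\le R\E_{(x,y)\sim S_j}[q(x,y)]+\gamma.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The zero scores have objective $1+2\gamma$, so $L(p_1,\dots,p_k)\le1+2\gamma+\gamma^2$. Since $\Phi_p\ge0$, part~1 follows.

For part~2, replace $p_j$ by $p_j+\gamma q$, so that $p$ becomes $p+\gamma q$. Since $q\ge0$, the first term of $L$ rises by at most $\gamma R\E_{S_j}[q]$, and no entry of \eqref{eq:penalty} rises at any point.

We claim that the penalty falls by at least $\gamma$ at every $x$ with $h_p(x)\ne f(x)$ and $s_p(x)=1$. Let $u=p(x,h_p(x))$ and $v=p(x,1-h_p(x))$, so that $u<1$ and $u\le v$. The two entries
\[
a_1=1+\gamma-u\qquad\text{and}\qquad a_2=1+2\gamma-\frac{u+v}{2}
\]
each fall by at least $\gamma$, by the first and second conditions of \eqref{eq:q} respectively. The other two entries are already low enough:
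\[
0\le a_1-\gamma\qquad\text{and}\qquad 1+\gamma-v\le a_2-\gamma.
\]
So all four new entries are at most $\max\{a_1,a_2\}-\gamma\le\Phi_p(x)-\gamma$, proving the claim.

The replacement cannot lower $L$ by more than $\gamma^2$. Hence
\[
-\gamma^2\le\gamma R\E_{S_j}[q]-\gamma\Prob_{S'}[h_p\ne f\land s_p=1],
\]
and dividing by $\gamma$ gives part~2.
\end{proof}

\paragraph{Comparison with Iterative Chow Filtering.} ICF fixes a classifier and then filters until the accepted test points satisfy a domination inequality against low-degree polynomials. Part~2 does the job of that inequality, and here it is simply an optimality condition. There are no rounds to analyze, and no separate regression step. We also need no bound on the variance or the magnitude of the polynomials.

\section{PQ Learning}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $C$ as in Fact~\ref{fact:vc}, set
\[
\gamma=\frac{\epsilon}{12},\quad R=\frac{(1+\gamma)^3}{\eta},\quad k=\left\lceil\frac2\gamma\ln\frac2\delta\right\rceil,\quad \alpha=\frac{\gamma\eta}{2k},\quad m=\left\lceil\frac{C}{\alpha^2}\left(N+\ln\frac{2k+2}{\delta}\right)\right\rceil.
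\]
Draw independent samples $S_1,\dots,S_k$ from $\Dtrain$ and $S'$ from $\calD'$, each of size $m$, and run Algorithm~\ref{alg:lp}. This uses $(k+1)m$ examples and one linear program of size $\poly(k,m,N)$, which gives the stated sample complexity and runtime.

\paragraph{The Perturbation.} For $f\in\calC$, take sandwiching polynomials $\pdown,\pup$ of degree at most $\ell$ and expected gap at most $\epsilon\eta/8$. Define the score $q_f$ by $q_f(x,0)=\pup(x)$ and $q_f(x,1)=1-\pdown(x)$. For both labels $b$,
\[
0\le q_f(x,b)-\ind{f(x)\ne b}\le\pup(x)-\pdown(x).
\]
In particular, $q_f(x,0)+q_f(x,1)\ge1$ and $\E_{\Dtrain}[q_f]\le\errtrain(f)+\epsilon\eta/8$. Choose $f^\circ\in\calC$ with $\errtrain(f^\circ)=\opt$, and let $q=q_{f^\star}+q_{f^\circ}$. Then $q$ satisfies \eqref{eq:q} with $f=f^\star$, and
\[
\E_{\Dtrain}[q]\le\eta\,(\mu+\epsilon/4),\qquad\text{where }\mu=(\ltrain+\opt)/\eta.
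\]
Neither $q$ nor $f^\star$ depends on the samples.

\paragraph{The Good Event.} With probability at least $1-\delta$, all of the following hold.
\begin{enumerate}
\item[(a)] Some $j\in[k]$ has $\E_{S_j}[q]\le(1+\gamma)\,\eta\,(\mu+\epsilon/4)$.
\item[(b)] For every $j\in[k]$, score $r$ and $t\in\real$, we have $\Prob_{\Dtrain}[r(x,y)>t]\le\Prob_{S_j}[r(x,y)>t]+\alpha$.
\item[(c)] For every score $r$, we have $\Prob_{\calD'}[h_r\ne f^\star\land s_r=1]\le\Prob_{S'}[h_r\ne f^\star\land s_r=1]+\alpha$.
\end{enumerate}
Since $q\ge0$, Markov's inequality shows that each batch violates the bound in (a) with probability at most $1/(1+\gamma)$. By independence, (a) fails with probability at most $(1+\gamma)^{-k}\le e^{-\gamma k/2}\le\delta/2$.

For (b), apply Fact~\ref{fact:vc} with $E=\{y=1\}$ and the polynomials $r(\cdot,0)-t$ and $r(\cdot,1)-t$. For (c), apply it with $E=\{f^\star=1\}$ and the polynomials $1-r(\cdot,0)$, $1-r(\cdot,1)$ and $r(\cdot,0)-r(\cdot,1)$. Each of these $k+1$ applications fails with probability at most $\delta/(2k+2)$. We assume (a)--(c) from now on.

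\paragraph{Rejection Rate.} If $s_p(x)=0$, then $\sum_jp_j(x,y)\ge1$ for both labels $y$, and so $\sum_j\min\{1,p_j(x,y)_+\}\ge1$. Taking expectations under $\Dtrain$, then using (b) and part~1 of Lemma~\ref{lemma:lp}, we get
\begin{align*}
\Prob_{\calD}[s_p=0]
&\le\sum_{j=1}^k\int_0^1\Prob_{\Dtrain}[p_j(x,y)>t]\,\mathrm dt
\le\sum_{j=1}^k\Bigl(\E_{S_j}[p_j(x,y)_+]+\alpha\Bigr)\\
&\le\frac{(1+\gamma)^2}{R}+k\alpha=\frac{\eta}{1+\gamma}+\frac{\gamma\eta}{2}\le\eta.
\end{align*}

\paragraph{Selective Accuracy.} The required bound is trivial if $\mu\ge1$, so let $\mu<1$. We use (c), and then part~2 of Lemma~\ref{lemma:lp} with the batch $j$ from (a):
\[
\Prob_{\calD'}[h_p\ne f^\star\land s_p=1]\le R\E_{S_j}[q]+\gamma+\alpha\le(1+\gamma)^4(\mu+\epsilon/4)+2\gamma.
\]
Here $(1+\gamma)^4\le1+5\gamma$ because $\gamma\le1/12$, and $\mu+\epsilon/4\le5/4$. The right-hand side is therefore at most $\mu+\epsilon/4+9\gamma=\mu+\epsilon$. Finally, $h_p(x)\ne y$ implies $f^\star(x)\ne y$ or $h_p(x)\ne f^\star(x)$, so
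\[
\Prob_{\Dtest}[h_p(x)\ne y\land s_p(x)=1]\le\ltest+\frac{\ltrain+\opt}{\eta}+\epsilon.\qedhere
\]
\end{proof}

\section*{Limitations and Future Work}

We have reproved the PQ learning theorem of \cite{CGKSV26}. We have not reproved their general guarantee for ICF, or the sharper bound for tolerant TDS learning that they derive from it. The exponents of $1/\epsilon$ and $\log(1/\delta)$ in our sample bound are not optimized. It would be interesting to know whether a single program can also replace the filters used for learning with contamination \cite{KSTV26}, where the polynomials approximate the target without sandwiching it.

\begin{thebibliography}{99}
\small

\bibitem{BW08} P.~L. Bartlett and M.~H. Wegkamp. Classification with a reject option using a hinge loss. \emph{Journal of Machine Learning Research}, 9:1823--1840, 2008.

\bibitem{Bra10} M.~Braverman. Polylogarithmic independence fools $\mathsf{AC}^0$ circuits. \emph{Journal of the ACM}, 57(5), 2010.

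\bibitem{CGKSV26} G.~Chandrasekaran, G.~Gkrinias, A.~R. Klivans, K.~Stavropoulos, and A.~Vasilyan. Iterative Chow filtering for learning with distribution shift. arXiv:2605.17251, 2026.

\bibitem{CKKSV24} G.~Chandrasekaran, A.~R. Klivans, V.~Kontonis, K.~Stavropoulos, and A.~Vasilyan. Efficient discrepancy testing for learning with distribution shift. In \emph{NeurIPS}, 2024.

\bibitem{CDM16} C.~Cortes, G.~DeSalvo, and M.~Mohri. Learning with rejection. In \emph{ALT}, 2016.

\bibitem{Dud78} R.~M. Dudley. Central limit theorems for empirical measures. \emph{Annals of Probability}, 6(6):899--929, 1978.

\bibitem{GSSV24} S.~Goel, A.~Shetty, K.~Stavropoulos, and A.~Vasilyan. Tolerant algorithms for learning with arbitrary covariate shift. In \emph{NeurIPS}, 2024.

\bibitem{GKKM20} S.~Goldwasser, A.~T. Kalai, Y.~Kalai, and O.~Montasser. Beyond perturbations: Learning guarantees with arbitrary adversarial test examples. In \emph{NeurIPS}, 2020.

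\bibitem{HS19} P.~Harsha and S.~Srinivasan. On polynomial approximations to $\mathsf{AC}^0$. \emph{Random Structures \& Algorithms}, 54(2):289--303, 2019.

\bibitem{KK21} A.~T. Kalai and V.~Kanade. Efficient learning with arbitrary covariate shift. In \emph{ALT}, 2021.

\bibitem{KKMS08} A.~T. Kalai, A.~R. Klivans, Y.~Mansour, and R.~A. Servedio. Agnostically learning halfspaces. \emph{SIAM Journal on Computing}, 37(6):1777--1805, 2008.

\bibitem{KT14} V.~Kanade and J.~Thaler. Distribution-independent reliable learning. In \emph{COLT}, 2014.

\bibitem{KPSV26} A.~R. Klivans, S.~Patel, K.~Stavropoulos, and A.~Vasilyan. Equivalence of coarse and fine-grained models for learning with distribution shift. arXiv:2605.07005, 2026.

\bibitem{KSTV26} A.~R. Klivans, K.~Stavropoulos, S.~Tikhonov, and A.~Vasilyan. Efficient robust learning at the information-theoretic limit. arXiv:2609.17655, 2026.

\bibitem{SB14} S.~Shalev-Shwartz and S.~Ben-David. \emph{Understanding Machine Learning: From Theory to Algorithms}. Cambridge University Press, 2014.

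\bibitem{Tal17} A.~Tal. Tight bounds on the Fourier spectrum of $\mathsf{AC}^0$. In \emph{CCC}, 2017.

\end{thebibliography}

\end{document}
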